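\documentclass[11pt, reqno]{amsart}
\usepackage[margin=90pt]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Squares of bounded degree in every dimension]{Hilbert's 17th problem for symmetric functions:\\ squares of bounded degree in every dimension}
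\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nonnegative symmetric polynomial of degree $d$ is a sum of squares of rational functions whose numerators and denominators have degree bounded in terms of $d$ alone, whatever the number of variables. Real zeros are allowed. Hence Artin's theorem has an any-dimensional form, although by a result of Debus and Schabert it has none with a common denominator. We obtain in the same way a complete Positivstellensatz of bounded degree under symmetric constraints.
The phenomenon ends at one set of variables: we give a nonnegative function of degree $16$, invariant under simultaneous permutations of two sets of $n$ variables, for which squares of degree linear in $n$ are necessary.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{symmetric function} is a real polynomial in the power sums $p_r=X_1^r+X_2^r+\cdots$. Keeping only $X_1,\dots,X_n$ turns a symmetric function $f$ into a symmetric polynomial $f^{(n)}$, and $f$ is \emph{any-dimensional psd} when all of these polynomials are nonnegative. Artin's solution of Hilbert's 17th problem \cite{Artin} then provides, for each $n$, an identity
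\begin{equation}\label{eq:artin}
f^{(n)}=\left(\frac{a_1}{b_1}\right)^2+\dots+\left(\frac{a_N}{b_N}\right)^2,\qquad a_j,b_j\in\R[X_1,\dots,X_n].
\end{equation}
The degree of the left-hand side stays bounded as $n$ grows. It is natural to ask whether the degrees on the right-hand side can stay bounded too. Certificates of nonnegativity that are uniform in the dimension were asked for in \cite[Section~7]{LC} and \cite[Section~8]{DS1}.

So far the evidence has been negative. Blekherman, Gouveia and Pfeiffer \cite{BGP} found positive symmetric quartics for which a common denominator in \eqref{eq:artin} must have degree linear in $n$. Debus and Schabert \cite{DS2} recently showed that this happens even for the truncations of a single symmetric function of degree $8$. They also proved that being any-dimensional psd is an undecidable property. Both of their results exploit the fact that the coordinates of a point occur with integer multiplicities.

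These lower bounds concern a common denominator, which Hilbert's question does not require. We show that once this requirement is dropped, the any-dimensional problem has a positive answer with no further hypothesis.

\subsection*{Main results}
Theorem \ref{thm:main} provides for each $d$ a number $D$ such that every nonnegative symmetric polynomial of degree at most $d$, in any number of variables, has a representation \eqref{eq:artin} with
\[\deg a_j\leq D\quad\text{and}\quad \deg b_j\leq D\qquad\text{for all }j.\]
The polynomial may have real zeros, and it need not be the truncation of an any-dimensional psd function. The theorem also allows strict symmetric inequalities as constraints. Non-strict inequalities and equations are treated in Corollary \ref{cor:closed}, which is a substitute for the Krivine--Stengle Positivstellensatz with degrees independent of $n$.

Theorem \ref{thm:counter} shows that the result does not extend to multisymmetric functions. We construct an any-dimensional psd function of degree $16$ in pairs of variables $(X_i,Y_i)$ such that every representation \eqref{eq:artin} of its truncation to $n$ pairs contains a numerator or denominator of degree at least $\frac27(n-2)$. Together the two theorems give a dichotomy: for the diagonal action of $S_n$ on $(\R^m)^n$, the nonnegative invariants of each fixed degree are sums of squares of degree independent of $n$ if and only if $m=1$.

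The proof of Theorem \ref{thm:main} is by contradiction in an ultraproduct. It gives neither an explicit value of $D$ nor a bound on the number of squares. That number has to grow with $n$ (Remark \ref{rem:compatible}).

\subsection*{Related work and comparison with common denominators}
For arbitrary nonnegative polynomials, Lombardi, Perrucci and Roy \cite{LPR} bound the degrees in \eqref{eq:artin} by a tower of five exponentials in $n$. Reznick's bound for positive definite forms \cite{Reznick} depends on $n$ and on the minimum on the sphere. Procesi \cite{Procesi} represents nonnegative symmetric polynomials by squares of symmetric rational functions, with weights whose degrees grow with $n$.

Bounds independent of $n$ were known under additional assumptions, and in those cases a common denominator exists. The Positivstellens\"atze of \cite{DS1} apply to symmetric functions that stay above some $\varepsilon>0$ on all unit spheres. The theorem of Klep, Pascoe and Vol\v{c}i\v{c} \cite{KPV} applies to inequalities that hold for the moments of all probability measures on the line, where multiplicities play no role. Its analog for measures in several variables fails \cite{KMV}. That failure concerns certificates built from moments, whereas Theorem \ref{thm:counter} allows arbitrary rational functions that may change with $n$.

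Several ideas in the proof have predecessors. Ultraproducts are a standard source of degree bounds \cite{vdDS,PD}. Proposition \ref{prop:sphere} recovers a measure from its Fantappi\`e transform, in the spirit of Henkin and Shananin \cite{HS}. The bounded functions used in Lemma \ref{lem:start} are familiar from real holomorphy rings \cite{Becker}. Adjusting $d$ power sums by moving $d$ distinct coordinates underlies the degree principle \cite{Riener,Timofte} and is also used in \cite{DS1}. Counting coordinates by summing an interpolation polynomial over them is the device behind the undecidability proof in \cite{DS2}. We use a version of it for clusters at many different scales.

\subsection*{Notation}
We put $[n]=\{1,\dots,n\}$ and $|z|^2=\sum_i z_i^2$ for a real tuple $z$. A rational function has \emph{degree at most $k$} if it is a quotient of two polynomials of degree at most $k$. A tuple of rational functions has degree at most $k$ if it has the form $(a_1/b,\dots,a_M/b)$ with $a_1,\dots,a_M,b$ of degree at most $k$. For polynomials $g=(g_1,\dots,g_s)$ let $\cC_k(g)$ be the convex cone of all finite sums of terms
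\[g_1^{e_1}\cdots g_s^{e_s}\,r^2,\qquad e\in\{0,1\}^s,\quad r\in\R(X_1,\dots,X_n)\text{ of degree at most }k.\]
Different terms may have different denominators. For $s=0$ we write $\cC_k$. We use the basic theory of ordered fields and of Henselian valued fields as presented in \cite{PD} and \cite{EP}.

\section{Sums of squares of bounded degree}\label{sec:main}
This section is devoted to the following theorem. The case $s=0$ is the any-dimensional form of Artin's theorem.

\begin{theorem}\label{thm:main}
For all $d$ and $s$ there is a number $D=D(d,s)$ with the following property. Let $n\in\N$ and let $f,g_1,\dots,g_s\in\R[X_1,\dots,X_n]$ be symmetric of degree at most $d$, with all $g_j\neq0$. Then $f\geq0$ on $\{g_1>0,\dots,g_s>0\}$ if and only if $f\in\cC_D(g)$.
\end{theorem}

The ``if'' part follows by continuity. For the converse we may assume $d\geq2$.

\subsection{Strategy of the proof of Theorem \ref{thm:main}}
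A sequence of counterexamples gives an element $f$ of a field $\cF$ of rational functions of bounded degree in infinitely many variables, and an ordering of $\cF$ in which $f$ is negative. We would like to turn this ordering into an actual point with the same first $d$ power sums.

An arbitrary ordering says too little about the individual variables for this. We first show that squares of bounded degree detect strict inequalities on a sphere of any dimension (Proposition \ref{prop:sphere}). This step uses the freedom to choose many denominators. It allows us to pass to an ordering in which the variables form finitely many clusters with known leading terms. In return we only retain a weaker property of $f$: it is negative, or it differs in order of magnitude from every symmetric sum of squares.

Next we form a Henselian field $H$ which contains the power sums, and in which every square has the order of magnitude of a symmetric sum of squares. We approximate the positions and the cardinalities of the clusters in $H$, and remove the remaining error by moving $d$ of the variables. The power sums then come from a point defined over $H$. So $f$ is nonnegative in every ordering of $H$ and is therefore a sum of squares in $H$. This contradicts both alternatives for $f$.

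\subsection{Strict inequalities on a sphere}
Let $z=(z_1,\dots,z_M)$ be a tuple of rational functions for which $|z|^2$ is a positive constant. We define
\[Y_k(z):=\left\{b\in\R^M ~\middle|~ |b|^2=|z|^2,\ \ell(b)\geq0\text{ for all real affine }\ell\text{ with }\ell(z)\in\cC_k(g)\right\}.\]
These sets decrease with $k$. In the next statement the degree bound does not involve $M$ or $n$.

\begin{proposition}\label{prop:sphere}
Suppose that $z$ has degree at most $k$. If a real affine function $\ell_0$ is positive on $Y_k(z)$, then $\ell_0(z)-\varepsilon\in\cC_{14k}(g)$ for some $\varepsilon>0$.
\end{proposition}

\begin{proof}
After scaling we have $|z|^2=1$. Let $\mathbb S\subset\R^M$ be the unit sphere, put $\cC=\cC_{14k}(g)$, and let $V$ be the vector space of all rational functions $v$ with $c\pm v\in\cC$ for some $c>0$.

We first exhibit elements of $V$. By Finsler's lemma (see \cite{PT}), a quadratic polynomial that is nonnegative on $\mathbb S$ agrees on $\mathbb S$ with a sum of squares of affine functions. Let $\ell\neq0$ be a complex affine function. Let either $h=\ell(z)$ and $c=\max_{\mathbb S}|\ell|$, or, if $\ell$ has no zero on $\mathbb S$, let $h=1/\ell(z)$ and $c=\max_{\mathbb S}|1/\ell|$. In both cases $|h|^2$ and $c^2-|h|^2$ lie in $\cC_{2k}$. Now let $h$ be a product of at most seven such factors and $c$ the product of their bounds. Telescoping gives $c^2-|h|^2\in\cC_{14k}$, and therefore
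\begin{equation}\label{eq:bounded}
c\pm\re h=\frac{1}{2c}\left(|c\pm h|^2+c^2-|h|^2\right)\in\cC.
\end{equation}
The same holds for $e^{i\alpha}h$ with $\alpha\in\R$. In particular $\re h$ and $\im h$ lie in $V$.

Assume that $\ell_0(z)-\varepsilon\notin\cC$ for all $\varepsilon>0$. Then $-1\notin\cC$, so $v\mapsto\inf\{c\mid c-v\in\cC\}$ is a finite sublinear function on $V$, and it is nonnegative at $-\ell_0(z)$. The Hahn--Banach theorem gives a linear functional $\varphi$ on $V$ with
\[\varphi(1)=1,\qquad \varphi\geq0\text{ on }V\cap\cC,\qquad\varphi(\ell_0(z))\leq0.\]
We extend $\varphi$ complex linearly. By \eqref{eq:bounded} we have $|\varphi(h)|\leq c$ for the products $h$ above.

Consider
\[\Phi(\zeta,b):=\varphi\left(\frac{1}{\zeta-\langle b,z\rangle}\right)\]
on the open set of complex $(\zeta,b)$ for which $\zeta-\langle b,\cdot\rangle$ has no zero on $\mathbb S$. Apply $\varphi$ to the identity
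\[\frac1{\ell-\eta}=\frac1\ell+\frac{\eta}{\ell^2}+\frac{\eta^2}{\ell^3}+\frac{\eta^3}{\ell^3(\ell-\eta)},\]
where $\ell$ and $\eta$ are affine in $z$ and $\eta$ is small. The last term contributes $O(\|\eta\|^3)$. Hence $\Phi$ is holomorphic, and its first and second derivatives can be computed under $\varphi$. Since $|z|^2=1$, we obtain
\begin{equation}\label{eq:wave}
\partial_\zeta^2\Phi=\Delta_b\Phi.
\end{equation}

Fix a real $b$. The function $\Phi(\cdot,b)$ is holomorphic off $[-|b|,|b|]$, real on the rest of the real line, and asymptotic to $1/\zeta$ at infinity. For $\im\zeta>0$ its imaginary part is $-\im\zeta\cdot\varphi(|\zeta-\langle b,z\rangle|^{-2})\leq0$. By Nevanlinna's theorem, $\Phi(\zeta,b)=\int(\zeta-t)^{-1}\,d\nu_b(t)$ for a probability measure $\nu_b$ on that interval. As $\Phi$ is homogeneous of degree $-1$, the $j$-th moment of $\nu_b$ is the part $\Phi_j(b)$ of degree $j$ in the Taylor series of $\Phi(1,b)$ at $b=0$.

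Because $\Phi_j$ is a form of degree $j$, there is a unique linear functional $W$ on $\R[Z_1,\dots,Z_M]$ with $W(\langle b,Z\rangle^j)=\Phi_j(b)$ for all $b$ and $j$. Equation \eqref{eq:wave} says that $\Delta\Phi_{j+2}=(j+1)(j+2)\Phi_j$, that is,
\[W\left(|Z|^2\langle b,Z\rangle^j\right)=W\left(\langle b,Z\rangle^j\right).\]
So $W(q)$ depends only on the restriction of $q$ to $\mathbb S$. Let $q\geq0$ on $\mathbb S$ and put
\[q_N(Z):=c_N\int_{\mathbb S}q(b)\,(1+\langle b,Z\rangle)^{2N}\,db,\]
where $c_N>0$ gives the kernel total mass one for $Z\in\mathbb S$. Then $W(q_N)\geq0$, because $W((1+\langle b,Z\rangle)^{2N})=\int(1+t)^{2N}d\nu_b$. On $\mathbb S$ the functions $q_N$ converge uniformly to $q$, and by the Funk--Hecke formula they agree with polynomials of degree at most $\deg q$. Hence $W(q)\geq0$. It follows that $W$ is integration against a probability measure $\mu$ on $\mathbb S$, and $\nu_b$ is the image of $\mu$ under $\langle b,\cdot\rangle$.

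Finally, let $\ell$ be real affine with $\ell(z)\in\cC_k(g)$, and let $\im\zeta>0$. Since $\ell/|\zeta-\ell|^2=-\im\left(\zeta/(\zeta-\ell)\right)/\im\zeta$, we get
\[\int\frac{\ell}{|\zeta-\ell|^2}\,d\mu=\varphi\left(\frac{\ell(z)}{|\zeta-\ell(z)|^2}\right)\geq0.\]
Thus the signed measure $t\,d(\ell_*\mu)(t)$ has a nonnegative Poisson integral, so it is nonnegative. This means that $\ell\geq0$ on the support of $\mu$. Therefore $\mu$ is supported on $Y_k(z)$, and $\varphi(\ell_0(z))=\int\ell_0\,d\mu>0$. This contradicts the choice of $\varphi$.
\end{proof}

\subsection{An ordered field of functions of bounded degree}\label{sec:field}
From now until the end of the proof we assume that Theorem \ref{thm:main} fails for some $d\geq2$ and $s$. For each $\nu\in\N$ we pick a counterexample $(n_\nu,f_\nu,g_\nu)$ with $f_\nu\notin\cC_\nu(g_\nu)$, and we pass to ultraproducts along a nonprincipal ultrafilter on $\N$. An object is called \emph{internal} if it is represented by a sequence of ordinary objects. We use \L o\'s's theorem, and we use saturation: a decreasing sequence of nonempty internal sets has a common element.

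Let $\K$ be the ultrapower of $\R$, a real closed field, and let $n\in\K$ be the class of $(n_\nu)$. Let $\cF$ be the field of classes of sequences $h_\nu\in\R(X_1,\dots,X_{n_\nu})$ of bounded degree. It contains $\K$, the variables $x_i$ for $i$ in the internal set $[n]$, the power sums $p_1,p_2,\dots$, and the classes $f,g_1,\dots,g_s$. We write
\[f=\tilde f(p_1,\dots,p_d),\qquad g_j=\tilde g_j(p_1,\dots,p_d)\]
with ordinary polynomials $\tilde f,\tilde g_j$ over $\K$.

Let $\cT\subset\cF$ consist of the elements that are represented by some $h_\nu\in\cC_k(g_\nu)$ with $k$ independent of $\nu$. This is a preordering of $\cF$ with $g_j\in\cT\setminus\{0\}$ and $f\notin\cT$. By an \emph{ordering} of $\cF$ we always mean one that contains $\cT$. The orderings form a compact space in which the sets $\{h>0\}$ are open and closed, and every element outside $\cT$ is negative in some ordering. If $n$ were finite, an ordering with $f<0$ would contradict Tarski's transfer principle. So $n$ is infinite.

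Given an ordering, we write $a\preceq b$ if $|a|\leq c|b|$ for some $c\in\K$, and $a\prec b$ if $|a|<c|b|$ for all positive $c\in\K$. We write $a\asymp b$ if $a\preceq b\preceq a$, and $a\equiv b$ if $a-b\prec1$. All elements of $\K$ count as constants here. In particular $n\asymp1$.

A \emph{vector} is an internal family $w=(w_i)_{i\in I}$ represented by finite tuples of bounded degree. It is \emph{constant} if it is represented by real tuples. The sum of the entries of a vector lies in $\cF$. For vectors $u,w$ with entrywise product $uw$, the elements
\[|w|^2,\qquad |u|^2|w|^2-\langle u,w\rangle^2,\qquad |u|^2|w|^2-|uw|^2\]
lie in $\cT$. Hence, in each ordering, the vectors with $|w|^2\preceq1$ form a ring, and those with $|w|^2\prec1$ form an ideal in it. For a vector in this ideal, each entry and each sum over an internal set of indices is $\prec1$.

A \emph{condition} is a pair $(z,b)$ of a vector $z$ and a constant vector $b$ with $|z|^2=|b|^2=1$. An ordering \emph{satisfies} it if $|z-b|^2\prec1$. A set of conditions is \emph{consistent} if some ordering satisfies all of them.

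\begin{lemma}\label{lem:extend}
Let $z$ be a vector with $|z|^2=1$.
\begin{enumerate}
\item[(a)] Let $\ell_0$ be an internal affine function with $\ell_0(z)\leq0$ in some ordering. Then there is a consistent condition $(z,b)$ with $\ell_0(b)\leq0$.
\item[(b)] Every countable consistent set of conditions remains consistent after adding a suitable condition $(z,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector $w$ with $|w|^2\in\N$ we have internal sets $Y_k(w)$, $k\in\N$. We make two observations about them.

First, let $b\in\bigcap_kY_k(w)$ and $0<\varepsilon\in\K$. The element $|w-b|^2-\varepsilon=2|b|^2-2\langle b,w\rangle-\varepsilon$ is the value at $w$ of an affine function that is negative at $b$. So it is not in $\cT$. By compactness, some ordering has $|w-b|^2\prec1$.

Second, suppose that in some ordering an affine function satisfies $\ell(w)<\varepsilon$ for all $0<\varepsilon\in\K$. Then no $\ell(w)-\varepsilon$ lies in $\cT$. By Proposition \ref{prop:sphere}, each $Y_k(w)$ contains a point with $\ell\leq0$.

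Part (a) follows from these observations and saturation. For (b), list the given conditions as $(z^1,b^1),(z^2,b^2),\dots$ and put
\[B_{j,k}:=\left\{b ~\middle|~ (b^1,\dots,b^j,b)\in Y_k(z^1,\dots,z^j,z)\right\}.\]
These internal sets decrease with $j$ and $k$. By the second observation, $Y_k(z^1,\dots,z^j,z)$ contains a point $(c^1,\dots,c^j,b)$ with $\sum_{l\leq j}(1-\langle b^l,c^l\rangle)\leq0$. For large $k$ we have $|c^l|\leq1$, because $1-\langle e,z^l\rangle=\frac12|e-z^l|^2$ for each constant unit vector $e$. This forces $c^l=b^l$ for all $l\leq j$. So all $B_{j,k}$ are nonempty, and by saturation they have a common element $b$. The first observation and compactness show that $(z,b)$ can be added.
\end{proof}

Let $k_0\subset\K$ be the field generated by $n$ and the coefficients of $\tilde f,\tilde g_1,\dots,\tilde g_s$. We put
\[K:=k_0(p_1,p_2,\dots)\subset\cF,\qquad T:=(\cT\cap K)\setminus\{0\}.\]
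The field $K$ is countable, and $T$ is a subgroup of $K^\times$ that contains all squares and all $g_j$.

\begin{lemma}\label{lem:start}
There is a countable consistent set of conditions such that in every ordering satisfying it
\begin{equation}\label{eq:bad}
f<0\qquad\text{or}\qquad f\not\asymp\sigma\ \text{ for all }\sigma\in T.
\end{equation}
\end{lemma}

\begin{proof}
For $e\in\cF$ let $z(e):=(2e,1-e^2)/(1+e^2)$. The condition $(z(e),(0,1))$ says that $e\prec1$. For $\sigma\in T$ put $e_\sigma:=f\sigma/(f^2+\sigma^2)$. In every ordering, $e_\sigma$ has the sign of $f$ and $|e_\sigma|\leq\frac12$, and $e_\sigma\prec1$ holds exactly when $f\not\asymp\sigma$. If the conditions $e_\sigma\prec1$ for $\sigma\in T$ are consistent, we are done.

Otherwise, compactness gives $\sigma_1,\dots,\sigma_r$ and $0<\varepsilon\in\K$ with $\max_j|e_{\sigma_j}|>\varepsilon$ in every ordering. Put $e=\sum_je_{\sigma_j}$. In every ordering, the first entry of $z(e)$ is $\asymp1$ and has the sign of $f$. Since $f$ is negative in some ordering, Lemma \ref{lem:extend} (a) gives a consistent condition $(z(e),b)$ with $b_1\leq0$. Necessarily $b_1<0$, so this condition forces $f<0$.
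\end{proof}

Conditions can also prescribe the \emph{leading term} of a vector $w\neq0$. Let $z=(w_iw_j/|w|^2)_{i,j}$ and let $(z,b)$ be consistent. Then $\sum_jb_{jj}=1$, so we can choose $j$ with $b_{jj}\neq0$ and put $a_i=b_{ij}/b_{jj}$. As $w_i/w_j=z_{ij}/z_{jj}$, every ordering that satisfies $(z,b)$ has
\begin{equation}\label{eq:lead}
|w/w_j-a|^2\prec1.
\end{equation}
The index $j$ and the constant vector $a$ do not depend on the ordering. For $w=(1,h)$ with $h\in\cF$, \eqref{eq:lead} implies that either $h\succ1$ or $h\equiv c$ for some $c\in\K$.

\subsection{Clusters of variables}
Starting from the conditions of Lemma \ref{lem:start}, we build a finite tree of nonempty internal subsets of $[n]$. Its root is $[n]$, at depth $0$. For a node $I$ we pick a variable $z_I$ with index in $I$.

If $I$ has one element, it is a leaf, and we put $z_I'=z_I$, $\lambda_I=0$ and $a^I=0$. Otherwise we use Lemma \ref{lem:extend} (b) to add a condition that prescribes the leading term of $(x_i-z_I)_{i\in I}$. This gives a second variable $z'_I$ with index in $I$, the scale $\lambda_I=z_I'-z_I$, and a constant vector $a^I$ that takes the values $0$ and $1$. If $I$ has depth $d$, or if $a^I$ takes at least $d$ values, then $I$ is a leaf. In the remaining case the children of $I$ are the level sets of $a^I$.

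Let $K_1$ be the countable field generated over $K$ by all $z_I$ and $z_I'$. We add conditions that prescribe the leading terms of $(1,h)$ for all $h\in K_1$, one at a time. The resulting set is consistent by compactness. \emph{We fix an ordering that satisfies it.}

Let $R$ be the real closure of $\cF$ and $\bar R=R(\sqrt{-1})$. We use $\preceq$, $\prec$, $\asymp$ and $\equiv$ on $\bar R$ as well. The ring $\cO=\{a\in R\mid a\preceq1\}$ is a Henselian valuation ring with maximal ideal $\fm=\{a\in R\mid a\prec1\}$. By construction \eqref{eq:bad} holds, and
\begin{equation}\label{eq:rational}
K_1\cap\cO\subset\K+\fm.
\end{equation}
Put $A_{I,0}=|I|$ and $A_{I,l}=\sum_{i\in I}(a^I_i)^l\in\K$ for $l\geq1$. For each node $I$, \eqref{eq:lead} gives
\begin{equation}\label{eq:cluster}
x_i-z_I\in\lambda_I(a_i^I+\fm)\quad(i\in I),\qquad\sum_{i\in I}(x_i-z_I)^l\in\lambda_I^l(A_{I,l}+\fm)\quad(l\geq1).
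\end{equation}

For $q\in\bar R[t]$ and $z,r\in R$ with $r\geq0$ we define
\[\|q\|_{z,r}:=\max_{l\geq0}\frac{|q^{(l)}(z)|}{l!}\,r^l,\qquad\omega_{z,r}(q):=\|q-q(z)\|_{z,r}\asymp r\|q'\|_{z,r}.\]
Up to $\asymp$, the first quantity is multiplicative, and both depend only on the disc $z+r\cO$. The next lemma finds $d$ variables whose motion can compensate for small changes in all leaves.

\begin{lemma}\label{lem:movable}
There are distinct variables $u_1,\dots,u_d$ among the $x_i$, positive elements $r_1,\dots,r_d\in R$, and polynomials $q_1,\dots,q_d\in R[t]$ of degree at most $d$ such that
\[r_jq_k'(u_j)=\delta_{jk},\qquad\omega_{u_j,r_j}(q_k)\preceq1,\qquad\omega_{z_I,|\lambda_I|}(q_k)\preceq1\]
for all $j,k$ and all leaves $I$.
\end{lemma}

\begin{proof}
Let $I$ be a leaf with $\lambda_I\neq0$. Such leaves exist because $n$ is infinite. We claim that there are variables $v_1,\dots,v_d$ with
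\begin{equation}\label{eq:star}
v_j-v_l\succeq R_j:=\max\{|v_j-z_I|,|\lambda_I|\}\qquad\text{for all }j\neq l.
\end{equation}
If $a^I$ takes at least $d$ values, choose indices in $I$ with distinct values. Otherwise $I$ is the end of a path $I_0\supset\dots\supset I_d=I$, and we choose $v_j$ with index in $I_{j-1}\setminus I_j$. By \eqref{eq:cluster} we have $\lambda_{I_0}\succ\dots\succ\lambda_{I_d}$ and $v_j-x_i\asymp\lambda_{I_{j-1}}$ for all $i\in I_j$. In both cases \eqref{eq:star} follows.

Put $N=\prod_j(t-v_j)$ and $\tau_j=R_1\cdots R_d/|N'(v_j)|$. Then $\tau_j\preceq R_j$ by \eqref{eq:star}. Let $\ell_1,\dots,\ell_d$ be the Lagrange polynomials for the nodes $v_1,\dots,v_d$. Estimating their linear factors gives
\[\|\ell_j\|_{z_I,|\lambda_I|}\preceq\frac{\tau_j}{R_j},\qquad\|\ell_j\|_{v_j,\tau_j}\preceq1,\qquad\|\ell_j\|_{v_l,\tau_l}\preceq\frac{\tau_l\,|N'(v_l)|}{|v_l-v_j|\,|N'(v_j)|}=\frac{\tau_j}{|v_l-v_j|}\preceq\frac{\tau_j}{\tau_l}\]
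for $l\neq j$. If $\deg q\leq d$, then $q'=\sum_jq'(v_j)\ell_j$. Hence
\begin{equation}\label{eq:norming}
\omega_{z_I,|\lambda_I|}(q)\preceq\max_j\tau_j|q'(v_j)|\qquad\text{and}\qquad\omega_{v_l,\tau_l}(q)\preceq\max_j\tau_j|q'(v_j)|\quad\text{for all }l.
\end{equation}

Now collect the pairs $(v_j,\tau_j)$ from all leaves with $\lambda_I\neq0$. Among them choose $(u_1,r_1),\dots,(u_d,r_d)$ for which $|\det(r_ju_j^{l-1})_{j,l\in[d]}|$ is maximal. This determinant is nonzero, so there are $q_k$ of degree at most $d$ with $r_jq_k'(u_j)=\delta_{jk}$. By Cramer's rule, $\tau|q_k'(v)|\leq1$ for every pair $(v,\tau)$ in the collection. The estimates now follow from \eqref{eq:norming}. They are trivial for leaves with $\lambda_I=0$.
\end{proof}

We fix these data and put $\Omega(z,r)=\max_k\omega_{z,r}(q_k)$. For $0<r\leq r'$ we have
\begin{equation}\label{eq:growth}
(r'/r)\,\Omega(z,r)\leq\Omega(z,r')\leq(r'/r)^d\,\Omega(z,r).
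\end{equation}
For $z\in R$ let $\rho(z)>0$ be the radius with $\Omega(z,\rho(z))=1$. If $z'-z\preceq\rho(z)$, then $\rho(z')\asymp\rho(z)$. More generally, for $L>0$,
\begin{equation}\label{eq:compare}
z'-z\preceq L\ \text{ and }\ \rho(z)\preceq L\qquad\Longrightarrow\qquad\left(\frac{\rho(z')}{L}\right)^d\preceq\frac{\rho(z)}{L}.
\end{equation}
Indeed, $\Omega(z',L)\asymp\Omega(z,L)\succeq L/\rho(z)\succeq1$. By \eqref{eq:growth} this gives first $\rho(z')\preceq L$ and then $\Omega(z',L)\preceq(L/\rho(z'))^d$.

From now on $I$ and $J$ denote leaves. We put $\rho_I=\rho(z_I)$ and $\|q\|_I=\|q\|_{z_I,\rho_I}$. Lemma \ref{lem:movable} gives
\begin{equation}\label{eq:radii}
\lambda_I\preceq\rho_I,\qquad\text{and}\qquad r_j\asymp\rho(u_j)\asymp\rho_I\ \text{ if the index of $u_j$ lies in $I$}.
\end{equation}
Let $\tr_I\colon R[t]\to R$ be the linear map with $t^l\mapsto\sum_{i\in I}x_i^l$, and put $\tr=\sum_I\tr_I$. Thus $\tr1=n$ and $\tr t^l=p_l$. From \eqref{eq:cluster} and \eqref{eq:radii} we get
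\begin{equation}\label{eq:trace}
\tr_Iq\preceq\|q\|_I\qquad\text{for all }q\in R[t].
\end{equation}
Because of \eqref{eq:compare}, polynomials can separate the discs $z_I+\rho_I\cO$ with high accuracy.

\begin{lemma}\label{lem:separate}
Let $y_J\in z_J+\rho_J\cO$ be given for each leaf $J$. Fix a leaf $I$, a positive $L\succ\rho_I$ in $R$, and $j\in\N$. Put $L_J=|y_J-y_I|$ and $G=\{J\mid L_J\prec L\}$. There is a polynomial $\chi$, with coefficients in the field generated by $L$ and the $y_J$, such that
\[\|\chi-1\|_J\preceq(\rho_I/L)^j\quad\text{for }J\in G,\qquad\|\chi\|_J\preceq(\rho_I/L_J)^j\quad\text{for }J\notin G.\]
\end{lemma}

\begin{proof}
Order the leaves outside $G$ by increasing $L_J$. Put $e=dj|G|$ and, recursively, $e_J=d\left(j+e+\sum_{J'<J}e_{J'}\right)$ for $J\notin G$. Consider
\[U=\prod_{J\in G}\left(\frac{t-y_J}{L}\right)^{dj},\qquad V=\prod_{J\notin G}\left(\frac{t-y_J}{y_I-y_J}\right)^{e_J}.\]
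In the variable $\theta=(t-y_I)/L$, both polynomials have coefficients in $\cO$. The polynomial $U$ is monic with reduction $\theta^e$, and $V$ has constant term $1$. So $V$ is a unit of the local ring $\cO[\theta]/(U)$. Let $B\in\cO[\theta]$ be its inverse of degree less than $e$, and put $\chi=BV$. As $B$ is unique, $\chi$ is defined over the stated field.

For $J\in G$ we have $\|\theta\|_J\preceq1$ by \eqref{eq:compare}. Since $\chi-1\in U\cO[\theta]$, we get
\[\|\chi-1\|_J\preceq(\rho_J/L)^{dj}\preceq(\rho_I/L)^j.\]
For $J\notin G$ we have $\|B\|_J\preceq(L_J/\rho_I)^e$. A linear factor of $V$ has norm $\preceq L_J/\rho_I$ if it belongs to an earlier leaf, and norm $\preceq1$ if it belongs to a later one. The factors that belong to $J$ contribute $(\rho_J/L_J)^{e_J}\preceq(\rho_I/L_J)^{e_J/d}$, again by \eqref{eq:compare}. The product of these bounds is $(\rho_I/L_J)^j$.
\end{proof}

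\subsection{Descent to a Henselian subfield}
Consider the fields $K\subset H\subset R$ with the two properties
\begin{equation}\label{eq:H}
H\cap\cO\subset\K+\fm,\qquad\text{for each }h\in H^\times\text{ there is }\sigma\in T\text{ with }h^2\asymp\sigma.
\end{equation}
The first property restricts the residue field and the second restricts the value group. The field $K$ has both, by \eqref{eq:rational}. Using Zorn's lemma we fix a maximal such field $H$.

\begin{lemma}\label{lem:H}
The valued field $H$ is Henselian, $\K\subset H+\fm$, and every element of $T$ is a square in $H$.
\end{lemma}

\begin{proof}
The Henselization of $H$ embeds in $R$ and has the same residue field and value group, so it equals $H$. Suppose that $c\in\K$ is not in the residue field of $H$. If $c$ is transcendental over that residue field, adjoin $c$ to $H$. If $c$ is algebraic, adjoin the root in $c+\fm$ of a monic lift of its minimal polynomial. In both cases the value group is unchanged and the residue field is extended by $c$, which contradicts maximality.

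Let $\sigma\in T$. If $\sqrt\sigma\not\asymp h$ for all $h\in H$, then $H(\sqrt\sigma)$ is a totally ramified quadratic extension that satisfies \eqref{eq:H}, which is impossible. So $\sigma/h^2$ is a positive unit for some $h\in H$. Its residue is a square in $\K$, and Hensel's lemma applies.
\end{proof}

As $H$ is Henselian, any two elements of $\bar R$ that are conjugate over $H$ satisfy $a\asymp a'$. We now approximate the positions of the clusters in $H$.

\begin{lemma}\label{lem:positions}
For each leaf $I$ there are $y_I,\mu_I\in H$ with $y_I-z_I\prec\rho_I$ and $\mu_I-\lambda_I\prec\rho_I$.
\end{lemma}

\begin{proof}
It suffices to approximate each $z\in\{z_I,z_I'\}$ with an error $\prec\rho_I$. For $0\neq q\in K[t]$ we have $\tr q^2\geq q(x_i)^2$ for all $i$. Since $n$ is infinite, it follows that $\tr q^2\in T$. Gram--Schmidt orthogonalization over $K$ and Lemma \ref{lem:H} therefore give polynomials $P_k\in H[t]$ of degree $k$ with $\tr(P_kP_l)=\delta_{kl}$ and $P_k^2\in K[t]$. We have $P_k(z)^2\leq1$ and $P_k(z)^2\in K_1$. By \eqref{eq:rational} and Lemma \ref{lem:H} there are $c_k\in H$ with $P_k(z)\equiv c_k$.

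There is $\chi\in R[t]$ with
\[\chi(z)\equiv1,\qquad\|\chi\|_J\cdot\max\{\rho_I,|z_J-z_I|\}\preceq\rho_I\quad\text{for all }J.\]
Indeed, if $z_J-z_I\preceq\rho_I$ for all $J$, take $\chi=1$. Otherwise apply Lemma \ref{lem:separate} with the centers $z_J$, with $j=1$, and with $L$ the least of the distances $|z_J-z_I|$ that are $\succ\rho_I$. Put $N=\deg\chi+1$. We claim that for $y\in\bar R$
\begin{equation}\label{eq:locate}
P_k(y)\equiv c_k\ \text{ for }1\leq k\leq N\qquad\Longrightarrow\qquad y-z\prec\rho_I.
\end{equation}
Suppose that $y-z\succeq\rho_I$, and consider
\[\psi=\chi\cdot\left(1+\frac{t-z}{z-y}\right)=\sum_{k=0}^N\beta_kP_k.\]
By \eqref{eq:compare} we have $\|t-z\|_J\preceq\max\{\rho_I,|z_J-z_I|\}$, so $\|\psi\|_J\preceq1$ for all $J$. Then \eqref{eq:trace} gives $\sum_k|\beta_k|^2=\tr(\psi\bar\psi)\preceq1$. Since $\psi(z)\equiv1$ and $\psi(y)=0$, we must have $P_k(y)\not\equiv P_k(z)$ for some $k\geq1$. This proves \eqref{eq:locate}.

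Let $y\in\bar R$ be a root of $\prod_{k=1}^N(P_k-c_k)$ that is nearest to $z$. Every root $\alpha$ of this product satisfies $|y-\alpha|\leq2|z-\alpha|$. Hence $|P_k(y)-c_k|\leq2^k|P_k(z)-c_k|\prec1$ for $1\leq k\leq N$. The element $y$ is algebraic over $H$, and all its conjugates over $H$ satisfy the same congruences. By \eqref{eq:locate} they are all at distance $\prec\rho_I$ from $z$. So is their arithmetic mean, which lies in $H$.
\end{proof}

The cardinalities $|I|\in\K$ need not lie in $H$. We replace them by their images in a copy of $\K$ inside $H$. This copy has to be chosen carefully, because the values $q_k(y_I)$ can be infinitely large.

\begin{lemma}\label{lem:counts}
There is a field embedding $\iota\colon\K\to H$ that is the identity on $k_0$ and satisfies $\iota(c)\equiv c$ for all $c\in\K$ and
\[\sum_I\bigl(|I|-\iota(|I|)\bigr)\,q_k(y_I)\prec1\qquad\text{for }1\leq k\leq d.\]
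\end{lemma}

\begin{proof}
For a set $G$ of leaves put $m_G=\sum_{J\in G}|J|$. Consider the finitely many pairs $(I,L)$ in which $L$ is one of the distances $|y_J-y_{J'}|$ and $L\succ\rho_I$. For such a pair let $G$ and $\chi\in H[t]$ be given by Lemma \ref{lem:separate} with $j=d+1$. By \eqref{eq:trace},
\[\tr\chi\in H\qquad\text{and}\qquad\tr\chi-m_G\preceq(\rho_I/L)^{d+1}.\]
We construct $\iota$ so that, for all these pairs,
\begin{equation}\label{eq:accuracy}
\iota(m_G)-m_G\preceq(\rho_I/L)^{d+1}.
\end{equation}

Let $\mathfrak a\subset\fm$ be an ideal of $\cO$. Suppose that $\iota$ is defined on a subfield $k'\subset\K$ and is congruent to the identity modulo $\mathfrak a$. Let $m\in\K$ and $\hat m\in H$ with $\hat m-m\in\mathfrak a$. Then $\iota$ extends to $k'(m)$ with the same property. If $m$ is transcendental over $k'$, send it to $\hat m$. If $m$ has minimal polynomial $h$, then $h^\iota(\hat m)\in\mathfrak a$ and $(h^\iota)'(\hat m)$ is a unit. So $h^\iota$ has a root in $H\cap(\hat m+\mathfrak a)$, and we send $m$ to this root.

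We start with the identity on $k_0$ and adjoin the numbers $m_G$ in order of increasing $\rho_I/L$, using $\mathfrak a=(\rho_I/L)^{d+1}\cO$. Then we extend $\iota$ to $\K$ with $\mathfrak a=\fm$, by Lemma \ref{lem:H} and Zorn's lemma. This gives \eqref{eq:accuracy}.

Put $\epsilon_G=m_G-\iota(m_G)\in\fm$, which is additive in $G$, and fix $q=q_k$. Call a set of leaves a \emph{ball} if it has the form $\{J\mid y_J-y_I\preceq r\}$. We show by induction on $|B|$ that every ball $B$ contains a leaf $I_B$ with
\[\sum_{J\in B}\epsilon_{\{J\}}\,q(y_J)\equiv\epsilon_B\,q(y_{I_B}).\]
Let $L=\max_{J,J'\in B}|y_J-y_{J'}|$ and pick any $I_B\in B$. If $L=0$, the claim is trivial. Otherwise the relation $y_J-y_{J'}\prec L$ splits $B$ into smaller balls $G=\{J\mid y_J-y_{I_G}\prec L\}$. It suffices to show that $\epsilon_G\,(q(y_{I_G})-q(y_{I_B}))\prec1$ for each of them. If $L\preceq\rho_{I_G}$, the second factor is $\preceq1$. If $L\succ\rho_{I_G}$, it is $\preceq(L/\rho_{I_G})^d$ by \eqref{eq:growth}, and \eqref{eq:accuracy} applies. This completes the induction.

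For the ball $B$ of all leaves we have $\epsilon_B=n-\iota(n)=0$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We now place the variables of the leaf $I$ at the positions $y_I+\mu_I\iota(a_i^I)\in H$. The power sums of this configuration are described by the linear map
\[S\colon R[t]\to R,\qquad S(q):=\sum_I\sum_{l\geq0}\frac{q^{(l)}(y_I)}{l!}\,\mu_I^l\,\iota(A_{I,l}).\]
It maps $H[t]$ to $H$, and $S(1)=n$. Let $u_j=x_{i(j)}$, let $I(j)$ be the leaf that contains $i(j)$, and put
\[\alpha_j:=a^{I(j)}_{i(j)},\qquad w_j:=y_{I(j)}+\mu_{I(j)}\,\iota(\alpha_j)\in H.\]
By \eqref{eq:cluster}, \eqref{eq:radii} and Lemma \ref{lem:positions} we have $w_j-u_j\prec r_j$. Moving these $d$ points makes the first $d$ power sums exactly right.

\begin{proposition}\label{prop:exact}
There are $w_1',\dots,w_d'\in H$ with
\[p_l=S(t^l)+\sum_{j=1}^d\left((w_j')^l-w_j^l\right)\qquad\text{for }1\leq l\leq d.\]
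\end{proposition}

\begin{proof}
By \eqref{eq:cluster}, \eqref{eq:radii} and Lemma \ref{lem:positions},
\[\tr_I(t-y_I)^l-\mu_I^l\,\iota(A_{I,l})\prec\rho_I^l\qquad\text{for }l\geq1.\]
Moreover, $q_k^{(l)}(y_I)\rho_I^l\preceq1$ for $l\geq1$. Expanding $q_k$ at each $y_I$ and using Lemma \ref{lem:counts}, we find
\[\tr q_k-S(q_k)\equiv\sum_I\bigl(|I|-\iota(|I|)\bigr)q_k(y_I)\equiv0.\]
Consider the system
\begin{equation}\label{eq:hensel}
\sum_{j=1}^d\bigl(q_k(w_j+r_j\xi_j)-q_k(w_j)\bigr)=\tr q_k-S(q_k)\qquad(1\leq k\leq d)
\end{equation}
in the unknowns $\xi_1,\dots,\xi_d$. By Lemma \ref{lem:movable} and $w_j-u_j\prec r_j$, it has coefficients in $\cO$, and its Jacobian at $\xi=0$ is the identity modulo $\fm$. By Hensel's lemma it has a solution $\xi\in\fm^d$, and this is the only solution in $\bar R^d$ with all $\xi_j\prec1$. Put $w_j'=w_j+r_j\xi_j$. Since $1,q_1,\dots,q_d$ is a basis of the polynomials of degree at most $d$, the system \eqref{eq:hensel} is equivalent to the equations in the proposition.

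It remains to show that $w_j'\in H$. The first $d$ power sums of $w_1',\dots,w_d'$ lie in $H$, so these elements are algebraic over $H$. An automorphism $\gamma$ of the algebraic closure of $H$ in $\bar R$ that fixes $H$ sends them to another solution of the same equations, and $\gamma(w_j')-w_j\asymp w_j'-w_j\prec r_j$. By uniqueness $\gamma(w_j')=w_j'$ for all $\gamma$, so $w_j'\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the assumption and the notation of Section \ref{sec:field}. For $1\leq l\leq d$ define a polynomial over $\K$ in the finitely many indeterminates $Y_I,M_I,W_j$ by
\[\Psi_l:=\sum_I\sum_{m=0}^l\binom lmA_{I,m}\,Y_I^{l-m}M_I^m+\sum_{j=1}^d\left(W_j^l-(Y_{I(j)}+\alpha_jM_{I(j)})^l\right).\]
For arguments in $\K$, the value of $\Psi_l$ is the $l$-th power sum of an internal point with $n$ coordinates. Its coordinate $i(j)$ is $W_j$, and every other coordinate $i\in I$ is $Y_I+a_i^IM_I$. By the hypothesis on the $f_\nu$ and \L o\'s's theorem, the implication
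\begin{equation}\label{eq:transfer}
\tilde g_1(\Psi)>0,\ \dots,\ \tilde g_s(\Psi)>0\qquad\Longrightarrow\qquad\tilde f(\Psi)\geq0
\end{equation}
holds for all arguments in $\K$.

Equip $H$ with an arbitrary field ordering, and regard it as an extension of $\K$ by means of $\iota$. By Tarski's transfer principle, \eqref{eq:transfer} holds for all arguments in $H$. At $(y_I,\mu_I,w_j')$ the map $\Psi$ takes the value $(p_1,\dots,p_d)$, by Proposition \ref{prop:exact}. The embedding $\iota$ fixes the coefficients of $\tilde f$ and of the $\tilde g_j$, and the elements $g_j\in T$ are nonzero squares in $H$. Hence $f\geq0$ in every field ordering of $H$.

By the theorem of Artin and Schreier, $f=h_1^2+\dots+h_r^2$ with $h_i\in H$. Also $f\neq0$, since $f\notin\cT$. In $R$ we therefore have $f>0$ and $f\asymp\max_ih_i^2$. By \eqref{eq:H}, $f\asymp\sigma$ for some $\sigma\in T$. This contradicts \eqref{eq:bad}.
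\end{proof}

\begin{remark}\label{rem:blocks}
The proof also applies to polynomials that are separately symmetric in a fixed number of disjoint blocks of variables, the setting of the undecidability theorem in \cite{ABDR}. One lets $k_0$ contain the sizes of all blocks, and $K$ the power sums of the infinite blocks and the variables of the finite ones. Each infinite block gets its own tree and its own movable variables. The field $H$ is shared, and $\iota$ is chosen to satisfy \eqref{eq:accuracy} for all blocks at once.
\end{remark}

\section{A counterexample for two sets of variables}\label{sec:counter}
We now let $S_n$ permute $n$ pairs $(X_i,Y_i)$. The any-dimensional invariants are the \emph{bisymmetric functions}, that is, the polynomials in the sums $\sum_iX_i^jY_i^k$ with $(j,k)\neq(0,0)$. For them Theorem \ref{thm:main} fails. Put $\gamma(X,Y)=(Y-1)^2+(X-1)^2(2-X)$ and
\[a=\sum_iX_i,\quad u=\sum_iY_i,\quad h=\sum_iX_i^3Y_i^2(2-X_i),\quad E=\sum_iX_i^2Y_i^2\bigl(\gamma(X_i,Y_i)-a\bigr)^2.\]

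\begin{theorem}\label{thm:counter}
The bisymmetric function
\[G=a^3u^4+(1+a^2)\left(u^2E+a^2(h-u^2)^2\right)\]
of degree $16$ has the following properties.
\begin{enumerate}
\item For every $n$, its truncation $G^{(n)}$ to $n$ pairs is nonnegative on $\R^{2n}$.
\item If $G^{(n)}$ is a sum of squares of rational functions of degree at most $D$, then $D\geq\frac27(n-2)$.
\end{enumerate}
\end{theorem}

The cubic $\gamma=0$ has an isolated real point at $(1,1)$. On the curves $\gamma=a$ this point becomes an oval for small $a>0$ and disappears for $a<0$. If the pairs lie on such a curve, then $h>0$ forces at least one of them onto the oval, but it does not say which one. We will find a single square that has to account for all the possibilities.

\begin{proof}[Proof of Theorem \ref{thm:counter} (1)]
The claim is clear when $a\geq0$, so let $a<0$. For $0\leq x\leq2$ we have $\gamma(x,y)\geq0$ and $x(2-x)\leq1$. For all other $x$ we have $x(2-x)<0$. Hence $(\gamma(x,y)-a)^2\geq a^2x(2-x)$ on $\R^2$, which gives $E\geq a^2\max\{h,0\}$. Since $u^2\max\{h,0\}+(h-u^2)^2\geq\frac34u^4$ and $1+a^2\geq2|a|$, we obtain $G^{(n)}\geq\frac12|a|^3u^4\geq0$.
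\end{proof}

For the lower bound let $m=n-2\geq1$. We use $a$ and $u$ as coordinates in place of $X_{m+1}$ and $Y_{m+2}$, and we put $\xi_i=X_i-1$ and $\eta_i=Y_i-1$ for $i\in[m]$. Let $V$ be the variety defined by $Y_{m+1}=X_{m+2}=0$ and
\begin{equation}\label{eq:V}
\eta_i^2=a+\xi_i^2(\xi_i-1)\quad(i\in[m]),\qquad u^2=h=\sum_{i=1}^m(1+\xi_i)^2(1+\eta_i)^2(1-\xi_i^2).
\end{equation}
On $V$ we have $E=0$ and $G^{(n)}=a^3u^4$. Let $A$ be the quotient of $\R[a,\xi,\eta,u]$ by \eqref{eq:V}. It is a free $\R[a,\xi]$-module, with the squarefree monomials in $\eta_1,\dots,\eta_m,u$ as a basis. We give $\xi_i,\eta_i,a,u$ the weights $2,3,6,7$. Rewriting a polynomial in this basis does not increase its weight. Let $V^\circ$ be the set of real points of $V$ with $\eta_1\cdots\eta_mu\neq0$.

\begin{lemma}\label{lem:V}
The rings $A$ and $A/aA$ are domains, and the fraction field of $A$ is formally real. The zero set of a nonzero element of $A$ is nowhere dense in $V^\circ$.
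\end{lemma}

\begin{proof}
We have $A/aA=B\oplus Bu$, where $B$ is the coordinate ring of the $m$-th power of the cubic $\eta^2=\xi^2(\xi-1)$. The substitution
\begin{equation}\label{eq:param}
\xi_i=1+t_i^2,\qquad\eta_i=t_i(1+t_i^2)
\end{equation}
embeds $B$ in $\R[t_1,\dots,t_m]$. It turns $h$ into a nonzero polynomial that is nowhere positive, so $h$ is not a square in the fraction field of $B$. Hence $A/aA$ is a domain. By freeness, $a$ is not a zero divisor and $\bigcap_ka^kA=0$. So $A$ is a domain too.

The projection of $V^\circ$ to the coordinates $(a,\xi)$ is a local homeomorphism. A nonzero element of $A$ divides its norm, which is a nonzero element of $\R[a,\xi]$. This proves the last assertion. The set $V^\circ$ contains points with $a>0$, $\xi_i=0$ and $\eta_i=\sqrt a$. So it is nonempty, and a sum of nonzero squares in $A$ cannot vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter} (2)]
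We may assume $n\geq3$. Let $G^{(n)}=\sum_jr_j^2$ with $r_j$ of degree at most $D$. We first restrict this identity to $V$, where some denominators may vanish. Choose $e\in\R^{2n}$ at which the leading forms of all denominators are nonzero, and let $v$ be the generic point of $V$. Expand each $r_j(v+\tau e)$ as a Laurent series in $\tau$ over the fraction field of $A$. This field is formally real, so none of the series has a pole. Each nonzero constant term is the quotient of the lowest coefficients of a numerator and a denominator. Thus $a^3u^4$ is a sum of squares of quotients of elements of $A$ of weight at most $7D$.

By Lemma \ref{lem:V}, divisibility by $a$ defines a valuation $\ord_a$, and $\ord_a(a^3u^4)=3$. So one of these quotients has order $k\leq1$. We write it as $a^kP/Q$ with $P,Q\in A\setminus aA$, where $P$ still has weight at most $7D$. The inequality $a^{2k}P^2\leq a^3u^4Q^2$ holds on a dense subset of $V^\circ$. By continuity,
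\begin{equation}\label{eq:vanish}
P^2\leq a\,u^4Q^2\qquad\text{on }V^\circ\cap\{0<a<1\}.
\end{equation}

Let $P_0+P_1u$ be the class of $P$ in $B\oplus Bu$. By means of \eqref{eq:param} we regard $P_0$ and $P_1$ as polynomials in $t_1,\dots,t_m$. They have degree at most $7D$ and are not both zero.

Fix $i\in[m]$ and small nonzero real numbers $t_j$ for $j\neq i$. For small $a>0$ put
\[\xi_i=0,\quad\eta_i=\sqrt a,\qquad\xi_j=1+t_j^2,\quad\eta_j=\sgn(t_j)\sqrt{a+t_j^2\xi_j^2}\quad(j\neq i).\]
Then $h$ is close to $1$, and both choices $u=\pm\sqrt h$ give points of $V^\circ$. Let $a\to0$ in \eqref{eq:vanish}. We see that $P_0$ and $P_1$ vanish when $\xi_i=\eta_i=0$, for all small nonzero $t_j$ and hence for all $t_j$. Under \eqref{eq:param} the point $\xi_i=\eta_i=0$ corresponds to $t_i=\pm\sqrt{-1}$. So $1+t_i^2$ divides $P_0$ and $P_1$. As this holds for every $i\in[m]$, we conclude that $7D\geq2m$.
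\end{proof}

The function $G$ is also a counterexample for three or more sets of variables, because the additional variables in a representation can be replaced by generic constants. This gives the dichotomy stated in the introduction.

\section{A dimension-free Positivstellensatz}\label{sec:closed}
An identity between rational functions does not detect the lower-dimensional parts of a semialgebraic set. To treat non-strict constraints, and hence equations, we enlarge the set slightly at the points where $f\neq0$. We use the degree principle \cite{Riener,Timofte} in the following form: for $d\geq2$, every point of $\R^n$ has the same power sums $p_1,\dots,p_d$ as some point with at most $d$ distinct coordinates.

\begin{corollary}\label{cor:closed}
For all $d\geq2$ and $s\geq1$ there are numbers $N$ and $D$ with the following property. Let $n\in\N$, let $f\neq0$ and $g_1,\dots,g_s$ be symmetric polynomials in $n$ variables of degree at most $d$, and put
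\[g_{j,\varepsilon}:=(1+p_2)^{(d+1)N}g_j+\varepsilon f^{2N}.\]
Then $f\geq0$ on $\{g_1\geq0,\dots,g_s\geq0\}$ if and only if $f\in\cC_D(g_{1,\varepsilon},\dots,g_{s,\varepsilon})$ for some $\varepsilon>0$.
\end{corollary}

\begin{proof}
If $f(x)<0$ and all $g_j(x)\geq0$, then $f<0$ and all $g_{j,\varepsilon}>0$ near $x$. So no such representation exists.

Conversely, assume that $f\geq0$ on $\{g_1\geq0,\dots,g_s\geq0\}$. The function $\beta=\min\{f,0\}^2/(1+p_2)^{d+1}$ is continuous and tends to $0$ at infinity. The points with at most $d$ distinct coordinates form a finite union of linear subspaces $U$ of dimension at most $d$. For such a subspace and $0<\tau\leq\max_U\beta$ put
\[\phi(\tau):=\min\left\{\max_j\bigl(-g_j(x)\bigr) ~\middle|~ x\in U,\ \beta(x)\geq\tau\right\}.\]
This function is positive and nondecreasing. Its graph belongs to a semialgebraic family that depends only on $d$ and $s$. So there is an equation $P(\tau,\phi(\tau))=0$, where $P\neq0$ has degree at most some $N=N(d,s)$. After dividing by a power of the second variable we may assume that $P(\tau,0)$ is a nonzero polynomial. From $|P(\tau,0)|=O(\phi(\tau))$ we then get $\phi(\tau)\geq\varepsilon\tau^N$ for some $\varepsilon>0$.

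Choose $\varepsilon$ so that this holds for all $U$ and all $g_{j,\varepsilon}$ are nonzero. At each point of each $U$ with $f<0$, some $g_{j,\varepsilon}$ is nonpositive. All polynomials involved are functions of $p_1,\dots,p_d$, so by the degree principle the same is true on $\R^n$. Now apply Theorem \ref{thm:main} to $f$ and the $g_{j,\varepsilon}$.
\end{proof}

For symmetric functions, and for the one-matrix trace inequalities discussed in \cite[Section~4]{DS2}, Theorem \ref{thm:main} reads as follows.

\begin{corollary}\label{cor:functions}
Let $f=\tilde f(p_1,\dots,p_d)$ be a symmetric function of degree at most $d$. The following are equivalent.
\begin{enumerate}
\item[(a)] The function $f$ is any-dimensional psd.
\item[(b)] We have $\tilde f(\tr Z,\dots,\tr Z^d)\geq0$ for all Hermitian matrices $Z$ of all sizes.
\item[(c)] For every $n$, the polynomial $f^{(n)}$ is a sum of squares of rational functions of degree at most $D(d,0)$.
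\end{enumerate}
\end{corollary}

\begin{proof}
Statements (a) and (b) are equivalent by the spectral theorem, and (a) and (c) are equivalent by Theorem \ref{thm:main}.
\end{proof}

The squares in (c) are rational functions of the eigenvalues of $Z$. We make no claim about rational functions of its entries.

\begin{remark}\label{rem:compatible}
Corollary \ref{cor:functions} applies to the octic $F$ of \cite[Theorem~3.1]{DS2}. By \cite[Corollary~3.4]{DS2}, every sum of squares multiplier of $F^{(n)}$ has degree greater than $(n-8)/2$. The square of the product of the denominators in \eqref{eq:artin} is such a multiplier. Hence a representation of $F^{(n)}$ by squares of degree at most $D$ uses more than $(n-8)/(4D)$ different denominators.

There is also no conflict with the undecidability result \cite[Theorem~2.2]{DS2}. Statement (c) consists of one identity for each $n$, and the theorem does not provide a finite description of the whole sequence.
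\end{remark}

\end{document}
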